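# The Approximation Threshold of Deadline-Scheduling with Chain Precedences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of minimizing the total penalty of late jobs on a single machine when the precedence constraints form chains. Efsandiari et al. [ESA, 2015] gave a randomized $O(\log k)$-approximation for instances with $k$ distinct deadlines. We give a deterministic algorithm with ratio $(1+o(1))\ln\min\{k,\ell\}$, where $\ell$ is the number of bits in the largest total processing time of a chain. Unless P = NP, this ratio is optimal in both parameters, including its leading constant.

For $n$ jobs with polynomially bounded processing times, the guarantee improves from $O(\log n)$ to $(1+o(1))\ln\ln n$. This covers the unit-job problem of Lenstra and Rinnooy Kan, and gives an $O(\log\log n)$-approximation for technology diffusion on spiders.

## 1 Introduction

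An instance of $1|\text{chains}|\sum w_jU_j$, abbreviated pDLS, consists of jobs $[n]=\{1,\dots,n\}$ that are partitioned into chains. Job $j$ has a processing time $p_j$, a deadline $d_j$ and a penalty $w_j$, all non-negative integers. One machine runs the jobs without preemption, and must respect the order of each chain. A job is *late* if it completes after its deadline. The objective is the total penalty of the late jobs.

Lenstra and Rinnooy Kan [11] proved that pDLS is strongly NP-hard even when $p_j=w_j=1$ for all $j$. Efsandiari et al. [7] gave an algorithm that, with constant probability, comes within a factor $O(\log k)$ of the optimum, where $k$ is the number of distinct deadlines. They asked whether this can be improved, and showed that their analysis is essentially tight for rounding that treats the chains independently. We know of no later improvement, and of no result excluding a constant ratio.

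We determine the optimal ratio up to lower-order terms. Let $\Lambda\ge1$ be the largest total processing time of a chain, and put

$$\ell=\lceil\log_2(\Lambda+1)\rceil,\qquad \Delta=\max\{3,\min\{k,\ell\}\}.$$

**Theorem 1.1.** *There is a deterministic polynomial-time algorithm for pDLS with approximation ratio $\ln\Delta+O(\ln\ln\Delta)$.*

For polynomially bounded processing times the ratio is $\ln\ln n+O(\ln\ln\ln n)$, whatever the deadlines and penalties are. The next theorem shows that neither $\ln k$ nor $\ln\ell$ can be improved by a constant factor.

**Theorem 1.2.** *Fix $\varepsilon\in(0,1)$. Unless P = NP, no polynomial-time algorithm for pDLS has ratio $(1-\varepsilon)\ln\max\{k,\ell\}+O(1)$, even if all penalties equal 1.*

Our algorithm starts like that of [7]. It scales up a solution of an LP with knapsack-cover inequalities and rounds each chain independently. When $\ell$ is small, our scaling factor is too small to satisfy all deadlines, and the new ingredient is a repair step.

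For each of the $\ell$ powers of two, we describe the times at which a chain can postpone that much work by a family of intervals. Each interval stands for a set of jobs to be made late. Aligning these sets with a grid keeps their total fractional cost small. An interval becomes a candidate for repair only if too few of the *longer* intervals around it were picked by the rounding. This is unlikely, no matter how many deadlines the interval contains.

The proof draws on several earlier ideas. First, knapsack-cover inequalities and their relaxed separation are used as in Carr et al. [3]. Our inequalities are a form of those that [7] introduced for chains. Second, rounding followed by alteration is a standard method [12]. Chekuri and Quanrud [5] used it to obtain sharp deterministic bounds for covering integer programs, and our bound in terms of $k$ follows the same tail estimate. Third, grouping by powers of two appears in the work of Bansal and Pruhs [2] and Bansal and Batra [1] on scheduling without precedences. Those papers rely on quasi-uniform sampling [13, 4], from which we take the idea of ordering objects and charging each for failures among its predecessors.

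The instances in Theorem 1.2 have exponentially large processing times. We leave open whether unit jobs admit a constant ratio. However, our analysis of the LP is tight even in that case.

**Theorem 1.3.** *For infinitely many $n$, there are instances with $n$ jobs and $p_j=w_j=1$ on which the LP of Section 3 has integrality gap at least $\ln\ln n-O(\ln\ln\ln n)$.*

Theorem 1.3 is proved in Appendix A. Appendix B extends the algorithm to general cost functions and to out-forests.

### 1.1 Technology diffusion on spiders

Goldberg and Liu [9] reduced their *technology diffusion* problem, losing a constant factor, to the following connected version. We are given a graph on $n$ vertices with integer thresholds $\theta(v)$. We seek an ordering $v_1,\dots,v_n$ in which every prefix induces a connected graph, and which minimizes the number of indices $i$ with $i<\theta(v_i)$.

A *spider* is a tree consisting of paths, called legs, that meet at a center. For spiders with $k$ distinct thresholds, [7] obtains ratio $O(\log k)$, which may be as large as $\Theta(\log n)$.

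**Corollary 1.4.** *On spiders, connected technology diffusion has a polynomial-time algorithm with ratio $\ln\ln n+O(\ln\ln\ln n)$.*

*Proof.* Suppose the center is $v_i$. Then $v_1,\dots,v_{i-1}$ are the innermost $i-1$ vertices of one leg. Try every $i$ and every leg, and order these vertices optimally by dynamic programming over subpaths.

The remaining vertices of each leg must be added from the inside out. As in [7], reverse time, so that position $r$ becomes completion time $n+1-r$. This gives a pDLS instance with $p_v=w_v=1$, deadlines $\max\{0,n+1-\theta(v)\}$, and $\Lambda\le n$. Apply Theorem 1.1. ∎

## 2 Notation

Let $\mathcal P$ be the set of chains and $\mathcal D$ the set of deadlines. An *interval* is a non-empty set of consecutive elements of $\mathcal D$. We write $j\preceq j'$ if $j=j'$ or $j$ must precede $j'$, and we let $w(S)=\sum_{j\in S}w_j$. The *height* of job $j$ is $h_j=\sum_{j'\preceq j}p_{j'}$.

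For a chain $P$, a set $S\subseteq[n]$ and a time $t\ge0$, define

$$f_P^S(t)=\max\{h_j: j\in P\setminus S,\ d_j\le t\},$$

with $\max\emptyset=0$. This is the work on $P$ that must be finished by time $t$ if only jobs in $S$ may be late. It is non-decreasing in $t$ and non-increasing in $S$. Call $S$ *sufficient* if

$$\sum_{P\in\mathcal P}f_P^S(t)\le t\qquad\text{for all }t\ge0. \tag{1}$$

It is enough to check (1) for $t\in\mathcal D$. Supersets of sufficient sets are sufficient.

**Lemma 2.1.** *There is a schedule whose late jobs all lie in $S$ if and only if $S$ is sufficient. Such a schedule can be computed from $S$ in polynomial time.*

*Proof.* The left side of (1) is the total processing time of the jobs outside $S$ with deadline at most $t$, together with their predecessors. So (1) is necessary.

Conversely, let $d'_j=\min\{d_{j'}:j\preceq j',\ j'\notin S\}$, with $\min\emptyset=\infty$. Run the jobs in order of $d'_j$, breaking ties consistently with the precedences. The jobs with $d'_j\le t$ are exactly those counted in (1). Hence each $j\notin S$ completes by time $d'_j\le d_j$. ∎

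Our task is therefore to find a sufficient set of small penalty. We denote the minimum penalty by OPT.

## 3 An integer programming formulation

We use a variable $x_j$ to indicate that job $j$ may be late. Suppose that a set $F$ of jobs has already been allowed to be late. The *residual demand* at time $t$ is

$$R^F(t)=\sum_P f_P^F(t)-t.$$

For an integer $s$ with $1\le s\le f_P^F(t)$, let

$$Q_P^F(t,s)=\{j\in P\setminus F: d_j\le t,\ h_j>f_P^F(t)-s\}.$$

This set is non-empty, and for every $S\supseteq F$,

$$f_P^F(t)-f_P^S(t)\ge s\iff Q_P^F(t,s)\subseteq S. \tag{2}$$

Put $u_P^F(t,s)=\min\{x_j:j\in Q_P^F(t,s)\}$, and put $u_P^F(t,s)=0$ for $s>f_P^F(t)$. Note that $u_P^F(t,s)$ is non-increasing in $s$. The knapsack-cover constraints for $F$ are

$$\sum_P\ \sum_{s=1}^{R^F(t)}u_P^F(t,s)\ \ge\ R^F(t)\qquad\text{for all }t\in\mathcal D\text{ with }R^F(t)>0. \tag{K}$$

Each is equivalent to finitely many linear inequalities, one for each way of choosing a variable from every minimum. Our relaxation is

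$$\min\{w\cdot x:\ x\in[0,1]^n\text{ satisfies (K) for all }F\subseteq[n]\}. \tag{P}$$

**Lemma 3.1.** *The integral solutions of (P) are the indicator vectors of the sufficient sets.*

*Proof.* Let $x$ be the indicator vector of $S$. By (2), the left side of (K) is

$$\sum_P\min\{R^F(t),\ f_P^F(t)-f_P^{S\cup F}(t)\}.$$

If $S$ is sufficient, then so is $S\cup F$, and the differences sum to at least $R^F(t)$. This remains true when each is capped at $R^F(t)$. If $S$ is not sufficient, then (K) fails for $F=S$. ∎

For an integer $\gamma\ge2$, call $x\in[0,1]^n$ *$\gamma$-good* if it satisfies (K) for the single set $F=\{j:\gamma x_j\ge1\}$. This is the only property that the rounding needs.

## 4 Rounding the relaxation

This section proves the following theorem.

**Theorem 4.1.** *There is an integer $\gamma=\ln\Delta+O(\ln\ln\Delta)$, computable from $k$ and $\ell$, with the following property. Given a rational $\gamma$-good point $x$, we can find in deterministic polynomial time a sufficient set of penalty at most $(\ln\Delta+O(\ln\ln\Delta))\,w\cdot x$.*

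Fix a $\gamma$-good point $x$. Let $W=w\cdot x$ and $F=\{j:\gamma x_j\ge1\}$, and drop the superscript $F$ from $f$, $R$, $Q$ and $u$. For $S\supseteq F$, the *saving* of chain $P$ at time $t$ is

$$\sigma_P^S(t)=f_P(t)-f_P^S(t).$$

Such a set $S$ is sufficient exactly when $\sum_P\sigma_P^S(t)\ge R(t)$ for every $t\in\mathcal D$ with $R(t)>0$.

Draw $\alpha_P$ uniformly from $(0,1]$, independently for each chain, and let

$$S_0=\bigcup_P\{j\in P:\gamma x_j\ge\alpha_P\}.$$

Then $F\subseteq S_0$ and $\mathrm E[w(S_0)]\le\gamma W$. By (2), $\Pr[\sigma_P^{S_0}(t)\ge s]=\gamma u_P(t,s)$. Writing $M(t,s)=\gamma\sum_Pu_P(t,s)$, constraint (K) becomes

$$\sum_{s=1}^{R(t)}M(t,s)\ge\gamma R(t). \tag{3}$$

We will remove the randomness by the method of conditional expectations. An *estimator* is a sum of polynomially many products $\prod_P\varphi_P(\alpha_P)$, where each factor is an explicit rational step function of polynomial size. The conditional expectations of an estimator $\Phi$ can be computed exactly. By fixing the $\alpha_P$ one at a time, we can therefore find an outcome with $\Phi\le\mathrm E[\Phi]$ in polynomial time.

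### 4.1 The bound in terms of $k$

**Lemma 4.2.** *Let $\gamma\ge2$ be the least integer with $k\gamma e^{1-\gamma}\le1/(\gamma+2)$. Then we can find a sufficient set of penalty at most $(\gamma+2)W$ in polynomial time.*

*Proof.* For a deadline $t$ with $R(t)>0$, let $Y_P=\min\{1,\sigma_P^{S_0}(t)/R(t)\}$. By (3), $\sum_P\mathrm E[Y_P]\ge\gamma$. Define

$$Z_t=\gamma\prod_P\bigl(1-(1-1/\gamma)Y_P\bigr).$$

Independence gives $\mathrm E[Z_t]\le\gamma e^{1-\gamma}$. Convexity gives $\gamma^{-y}\le1-(1-1/\gamma)y$ on $[0,1]$, so $Z_t\ge\gamma^{1-\sum_PY_P}$. In particular, $Z_t>1$ if the total saving at $t$ is less than $R(t)$.

Consider the estimator

$$\Phi=\frac{w(S_0)}{(\gamma+2)W}+\sum_{t\in\mathcal D:\,R(t)>0}Z_t.$$

If $W=0$, then $w(S_0)=0$ always, and we omit the first term. We have $\mathrm E[\Phi]\le(\gamma+1)/(\gamma+2)<1$. In any outcome with $\Phi<1$, the set $S_0$ is sufficient and has the required penalty. ∎

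### 4.2 Cutting the chains into pieces

We turn to the bound in terms of $\ell$. Let $\mu\ge8$ be the least integer with $e^\mu\ge12\ell\mu^3$, and set

$$\eta=1-1/\mu,\qquad \kappa=\lceil2\ln(4\mu)\rceil,\qquad \gamma=\mu+5+8\kappa.$$

Note that $7\le\kappa\le\mu$.

A *piece* $\rho$ of a chain $P$ consists of an interval $I_\rho$, a job set $J_\rho\subseteq P$, and a *value* $y_\rho\in(0,1)$ with $y_\rho\le\gamma x_j$ for all $j\in J_\rho$. We say that $\rho$ *contains* $t$ if $t\in I_\rho$. For a family $\mathcal A$ of pieces, let $y(\mathcal A,t)$ be the total value of its members that contain $t$.

**Lemma 4.3.** *For each $c\in\{0,\dots,\ell-1\}$ we can construct in polynomial time a family $\mathcal A_c$ of pieces with the following properties.*

1. *Pieces of the same chain have disjoint intervals.*
2. *If $\rho\in\mathcal A_c$ is a piece of $P$ and $S\supseteq F\cup J_\rho$, then $\sigma_P^S(t)\ge2^c$ for all $t\in I_\rho$.*
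3. *$y(\mathcal A_c,t)\ge\eta M(t,s)$ for all $t\in\mathcal D$ and all $s\ge2^{c+1}-1$.*
4. *$\sum_{\rho\in\mathcal A_c}y_\rho w(J_\rho)\le2\mu\gamma W$.*

*Proof.* Let $b=2^c$ and fix a chain $P$. For each deadline $t$ with $f_P(t)\ge b$, define

$$i(t)=\lfloor f_P(t)/b\rfloor,\qquad J(t)=\{j\in P\setminus F:d_j\le t,\ h_j>(i(t)-1)b\},\qquad v(t)=\min_{j\in J(t)}\gamma x_j.$$

The set $J(t)$ contains a job of height $f_P(t)$ and avoids $F$. So $v(t)$ is defined and is less than 1.

The function $i(t)$ is non-decreasing. While it stays constant, $J(t)$ can only grow, so $v(t)$ can only decrease. Thus, for integers $i,z\ge1$, the set

$$I=\{t\in\mathcal D:\ i(t)=i,\ \eta^z\le v(t)<\eta^{z-1}\}$$

is empty or an interval. If it is an interval, create a piece with interval $I$, job set $J(\max I)$ and value $\eta^z$. Each chain receives at most $k$ pieces. The exponents $z$ that occur are polynomial in $\mu$ and the encoding length of $x$.

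Property 1 is immediate. For property 2, let $t\in I_\rho$. Then $J(t)\subseteq J_\rho$, so $f_P^S(t)\le(i(t)-1)b\le f_P(t)-b$.

For property 3, let $s\ge2b-1$ and consider a chain with $u_P(t,s)>0$. Then $f_P(t)\ge s\ge b$. Moreover, $J(t)=Q_P(t,s_0)$ for $s_0=f_P(t)-(i(t)-1)b$, and $s_0\le2b-1\le s$. Hence $v(t)\ge\gamma u_P(t,s)>0$. So $t$ lies in a piece of $P$ with value at least $\eta\gamma u_P(t,s)$. Summing over the chains gives property 3.

For property 4, suppose that $j$ belongs to the job set of the piece indexed by $(i,z)$. Then $(i-1)b<h_j<(i+1)b$, which leaves at most two choices for $i$. Also $\eta^z\le\gamma x_j$. Therefore

$$\sum_{\rho\in\mathcal A_c:\,j\in J_\rho}y_\rho\ \le\ 2\sum_{z:\,\eta^z\le\gamma x_j}\eta^z\ \le\ 2\mu\gamma x_j.$$

Multiply by $w_j$ and sum over $j$. ∎

### 4.3 Flagging pieces for repair

A piece $\rho$ of $P$ *fires* if $\alpha_P\le y_\rho$. In that case $J_\rho\subseteq S_0$. By property 1, the pieces of $\mathcal A_c$ that contain a given deadline belong to distinct chains, so they fire independently. Let $X_c(t)$ be the number of pieces of $\mathcal A_c$ that contain $t$ and fire.

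The next lemma is the core of the argument. Its probability bound does not depend on $k$, while its covering guarantee holds at every deadline with certainty.

**Lemma 4.4.** *For each $c$ there are a subfamily $\mathcal B_c\subseteq\mathcal A_c$ of flagged pieces, computable from $(\alpha_P)$ in polynomial time, and non-negative estimators $Z_\rho$ for $\rho\in\mathcal A_c$, such that:*

*(a) $Z_\rho\ge1$ whenever $\rho\in\mathcal B_c$, and $\mathrm E[Z_\rho]\le6\mu e^{-\mu}$;*

*(b) in every outcome and for every $t\in\mathcal D$,*

$$y(\mathcal A_c,t)\le y(\mathcal B_c,t)+\kappa X_c(t)+\mu+2.$$

*Proof.* Order $\mathcal A_c$ by non-increasing $|I_\rho|$, breaking ties arbitrarily. Fix a piece $\rho$. An earlier piece whose interval meets $I_\rho$ must contain an endpoint of $I_\rho$. Arrange these earlier pieces in two disjoint lists:

- $\mathcal L$ holds those containing $\min I_\rho$, sorted by non-increasing right endpoint.
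- $\mathcal L'$ holds the rest, all of which contain $\max I_\rho$, sorted by non-decreasing left endpoint.

For every $t\in I_\rho$, the earlier pieces containing $t$ form a prefix of $\mathcal L$ together with a prefix of $\mathcal L'$.

For an integer $a\ge0$, let $\mathcal L_a$ be the shortest prefix of $\mathcal L$ with total value at least $a$, if there is one. Define $\mathcal L'_a$ in the same way. For an integer $r\ge0$, a *test of order $r$* for $\rho$ is a family

$$T=\mathcal L_a\cup\mathcal L'_{a'},\qquad a+a'=\mu+\kappa r,$$

whose members contain a common deadline. Let $X_T$ be the number of its members that fire. The test *fails* if $X_T\le r$. We flag $\rho$ if one of its tests fails, and we define

$$Z_\rho=\sum_{r\ge0}\ \sum_{T\text{ of order }r}\mu^{\,r-X_T}.$$

There are at most $\mu+\kappa r+1$ tests of order $r$, and none of order greater than $|\mathcal A_c|$. So $Z_\rho$ is an estimator. It is at least 1 if $\rho$ is flagged.

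The members of a test of order $r$ fire independently and have total value at least $\mu+\kappa r$. Thus

$$\mathrm E[\mu^{r-X_T}]=\mu^r\prod_{\tau\in T}(1-\eta y_\tau)\le\mu^re^{-\eta(\mu+\kappa r)}=e^{1-\mu}(\mu e^{-\eta\kappa})^r\le e^{1-\mu}4^{-r}.$$

The last step uses $\eta\kappa\ge\ln(4\mu)$. Summing over the tests, and using $\kappa\le\mu$ and $\mu\ge8$, we get

$$\mathrm E[Z_\rho]\le e^{1-\mu}\Bigl(\tfrac43(\mu+1)+\tfrac49\kappa\Bigr)\le2\mu e^{1-\mu}\le6\mu e^{-\mu}.$$

This proves (a).

For (b), fix $t$ and let $r=X_c(t)$. If all pieces containing $t$ are flagged, there is nothing to prove. Otherwise, let $\rho$ be the last unflagged piece containing $t$. Let $\beta$ and $\beta'$ be the total values of the two prefixes formed by the earlier pieces containing $t$.

Suppose that $\beta+\beta'\ge\mu+\kappa r+1$. Then $\lfloor\beta\rfloor+\lfloor\beta'\rfloor\ge\mu+\kappa r$, so there are non-negative integers $a\le\beta$ and $a'\le\beta'$ with $a+a'=\mu+\kappa r$. All members of $\mathcal L_a\cup\mathcal L'_{a'}$ contain $t$. This family is therefore a test of order $r$, and at most $X_c(t)=r$ of its members fire. So $\rho$ is flagged, a contradiction.

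Hence the unflagged pieces containing $t$ have total value at most $\beta+\beta'+y_\rho<\mu+\kappa r+2$. ∎

### 4.4 The repair step

For each $c$, we choose a subfamily $\mathcal C_c\subseteq\mathcal B_c$ in which every deadline $t$ is contained in at least $\lfloor y(\mathcal B_c,t)\rfloor$ pieces. Subject to this, we minimize $\sum_{\rho\in\mathcal C_c}w(J_\rho)$.

This is a 0/1 covering problem with integral demands. Each column of its matrix has consecutive ones, so the matrix is totally unimodular, and linear programming finds an optimal solution. The values $y_\rho\in[0,1]$ form a feasible fractional solution. Consequently

$$\sum_{\rho\in\mathcal C_c}w(J_\rho)\le\sum_{\rho\in\mathcal B_c}y_\rho w(J_\rho). \tag{4}$$

The algorithm returns

$$S=S_0\cup\bigcup_{c=0}^{\ell-1}\ \bigcup_{\rho\in\mathcal C_c}J_\rho.$$

**Lemma 4.5.** *The set $S$ is sufficient in every outcome.*

*Proof.* Fix a deadline $t$ with $R(t)>0$. Let $\nu_c$ be the number of chains with $\sigma_P^S(t)\ge2^c$. Properties 1 and 2 give both $\nu_c\ge X_c(t)$ and $\nu_c\ge\lfloor y(\mathcal B_c,t)\rfloor$. Lemma 4.4(b) then yields

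$$y(\mathcal A_c,t)\le\mu+3+(\kappa+1)\nu_c.$$

We have $(\mu+3)/\eta\le\mu+5$ and $(\kappa+1)/\eta\le2\kappa$. So property 3 implies

$$M(t,s)\le\mu+5+2\kappa\nu_c\qquad\text{for }2^{c+1}-1\le s\le2^{c+2}-2.$$

The range for $c$ contains $2^{c+1}$ integers. Together these ranges cover $1,\dots,\Lambda$, and $M(t,s)=0$ for $s>\Lambda$. By (3),

$$\gamma R(t)\le(\mu+5)R(t)+2\kappa\sum_c2^{c+1}\nu_c\le(\mu+5)R(t)+8\kappa\sum_P\sigma_P^S(t).$$

The second inequality holds because a chain with saving $\sigma$ contributes $\sum_{c:\,2^c\le\sigma}2^{c+1}\le4\sigma$ to the sum over $c$. Since $\gamma=\mu+5+8\kappa$, the total saving is at least $R(t)$. ∎

*Proof of Theorem 4.1.* If $k\le\ell$, use Lemma 4.2. Its parameter satisfies $\gamma=\ln\Delta+O(\ln\ln\Delta)$.

Otherwise, use the set $S$ above. By (4) and Lemma 4.4(a), $w(S)$ is at most the estimator

$$\Phi=w(S_0)+\sum_{c=0}^{\ell-1}\sum_{\rho\in\mathcal A_c}Z_\rho\,y_\rho w(J_\rho).$$

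Property 4 and the choice of $\mu$ give

$$\mathrm E[\Phi]\le\gamma W+\ell\cdot6\mu e^{-\mu}\cdot2\mu\gamma W\le(1+1/\mu)\gamma W.$$

We compute an outcome with $\Phi\le\mathrm E[\Phi]$. The resulting set $S$ is sufficient by Lemma 4.5. Finally, $\mu=\ln\Delta+O(\ln\ln\Delta)$ and $\kappa=O(\ln\mu)$, so both $\gamma$ and $(1+1/\mu)\gamma$ are $\ln\Delta+O(\ln\ln\Delta)$. ∎

## 5 Solving the relaxation

It remains to find a good point. We use relaxed separation, following [3, 7].

**Lemma 5.1.** *Given an integer $\gamma\ge2$, we can compute a rational $\gamma$-good point $x$ with $w\cdot x\le\mathrm{OPT}$ in polynomial time.*

*Proof.* Fix $F$ and $t$. As $s$ grows, $Q_P^F(t,s)$ takes at most $|P|$ different values. The left side of (K) is thus a combination of at most $n$ minima, with explicit integer coefficients between 0 and $\Lambda$. So it can be evaluated in polynomial time. If (K) fails at $x$, replace each minimum by a variable that attains it. The result is a linear inequality of polynomial size that is valid for (P) and violated by $x$.

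For an integer $V\ge0$, run the ellipsoid method [10] on the feasible region of (P) intersected with $\{w\cdot x\le V\}$. At a query point $x$, check the bounds $0\le x_j\le1$, the budget $V$, and (K) for $F=\{j:\gamma x_j\ge1\}$. If a check fails, return the corresponding inequality. Otherwise, stop. In polynomial time we either obtain a $\gamma$-good point of cost at most $V$, or learn that the polytope is empty. In the latter case $\mathrm{OPT}>V$ by Lemma 3.1.

Now use binary search, maintaining integers $V_0<V_1$ such that $\mathrm{OPT}>V_0$ and a $\gamma$-good point of cost at most $V_1$ is known. Start with $V_0=-1$, $V_1=w([n])$ and the all-ones point. At the end, $V_1=V_0+1\le\mathrm{OPT}$. ∎

Lemma 5.1, Theorem 4.1 and Lemma 2.1 together prove Theorem 1.1.

## 6 Tightness of the approximation ratio

In Set Cover we are given $m$ subsets of $[N]$ whose union is $[N]$, and we seek a cover of $[N]$ by as few of them as possible. We use the following theorem of Dinur and Steurer [6], which strengthens that of Feige [8]: *for every fixed $\delta>0$, it is NP-hard to approximate Set Cover within $(1-\delta)\ln N$.*

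Our reduction represents each element by a deadline. The amounts of work that must be postponed past successive deadlines decrease geometrically. A chain can therefore be useless at one deadline and still satisfy a later one on its own.

Given an instance with $N\ge2$, put $b_i=N^{N+1-i}$ for $1\le i\le N+1$, and let $B=b_1$. Define

$$D_i=mB-b_i\quad(1\le i\le N),\qquad D_{N+1}=mB.$$

For each set $A$, create a chain consisting of jobs $(A,1),\dots,(A,N)$, followed by a *key job*. All penalties are 1.

- Job $(A,i)$ has processing time $b_i-b_{i+1}$, and hence height $B-b_{i+1}$. Its deadline is $D_{i+1}$ if $i\in A$, and $D_i$ otherwise.
- The key job has processing time 1, and hence height $B$. Its deadline is $D_1$.

All numbers have polynomially many bits.

**Lemma 6.1.** *The key jobs of any cover form a sufficient set. Conversely, from any sufficient set $S$ we can compute a cover of size at most $|S|$ in polynomial time.*

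*Proof.* Let $S$ consist of the key jobs of a cover. For $i\in[N]$, choose a set $A$ of the cover with $i\in A$. The jobs $(A,i),\dots,(A,N)$ have deadlines after $D_i$, so $f_A^S(D_i)\le B-b_i$. Every other chain contributes at most $B$. Hence (1) holds at $D_i$. It holds trivially at $D_{N+1}$.

Now let $S$ be sufficient. If $|S|\ge N$, choose one set for each element. Otherwise, take every set whose key job is in $S$. In addition, for each job $(A,i)\in S$, take some set containing $i$. This uses at most $|S|$ sets.

To see that element $i$ is covered, rewrite (1) at time $D_i$ as

$$\sum_A\bigl(B-f_A^S(D_i)\bigr)\ge b_i=Nb_{i+1}.$$

Only chains whose key job is in $S$ contribute to this sum, and there are fewer than $N$ of them. So one such chain $A$ has $f_A^S(D_i)<B-b_{i+1}=h_{(A,i)}$. Either $(A,i)\in S$, or the deadline of $(A,i)$ exceeds $D_i$, which means that $i\in A$. In both cases we have taken a set containing $i$. ∎

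*Proof of Theorem 1.2.* By Lemma 6.1, the reduction preserves approximation ratios. It produces $k\le N+1$ and $\Lambda=N^N$, so

$$\ln\max\{k,\ell\}\le\ln N+O(\ln\ln N).$$

An algorithm with the stated ratio would approximate Set Cover within $(1-\varepsilon/2)\ln N$ for all sufficiently large $N$. Instances with bounded $N$ can be solved exactly. By [6], this implies P = NP. ∎

## A LP gap example

We prove Theorem 1.3 by applying the reduction of Section 6 to a standard random Set Cover instance.

Let $q\ge4$ be an integer, $m=q^4$ and $N=\lceil me^{q+2}\rceil$. Place each element, independently, in a uniformly random collection of $q^3$ of the $m$ sets. A fixed collection of $q^2$ sets misses a given element with probability at least

$$\Bigl(1-\frac{q^3}{q^4-q^2}\Bigr)^{q^2}\ge\exp\Bigl(-\frac{q^3}{q^2-q-1}\Bigr)\ge e^{-q-2}.$$

It is therefore a cover with probability at most $e^{-m}$. There are at most $2^m$ collections, so in some outcome every cover has more than $q^2$ sets. Fix such an outcome and build the instance of Section 6.

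Next, split every job into a chain of unit jobs of penalty 1. The last unit keeps the deadline of the original job, and has the same height. The other units get deadline $D_{N+1}$, the total processing time. These extra units affect neither (1) nor (K) before time $D_{N+1}$, and both conditions are trivial from then on. The new instance has $n=mN^N$ jobs, and $\mathrm{OPT}>q^2$ by Lemma 6.1.

Set $x_j=q^{-3}$ on the key jobs and $x_j=0$ elsewhere. This point has cost $q$. To check (K), fix $F$ and $i\in[N]$ with $R=R^F(D_i)>0$. Note that $R\le b_i$.

Let $A$ be a set containing $i$. In its chain, the key job is the only job with deadline at most $D_i$ and height greater than $B-b_i$. This key job is not in $F$, as otherwise $R\le0$. Hence $f_A^F(D_i)=B$, and $u_A^F(D_i,s)=q^{-3}$ for $1\le s\le R$. There are $q^3$ such sets $A$, so (K) holds.

The integrality gap thus exceeds $q$. Since $\ln\ln n=q+O(\ln q)$, the theorem follows. ∎

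## B General costs and out-forests

**Corollary B.1.** *Let each job have a non-decreasing cost function $g_j$ that takes non-negative integer values and is computable in polynomial time. Then $1|\text{chains}|\sum g_j(C_j)$ has a polynomial-time algorithm with ratio $\ln\ell+O(\ln\ln(\ell+2))$.*

*Proof.* Round each positive value of $g_j$ up to the nearest number of the form $\lfloor(1+1/\ell)^z\rfloor$ with $z$ an integer. This loses a factor of at most $1+1/\ell$. The rounded function has polynomially many jumps on $[0,\sum_jp_j]$, and binary search finds them.

For a jump of size $a$ between times $t$ and $t+1$, insert directly after $j$ a job with processing time 0, deadline $t$ and penalty $a$. Give the original jobs penalty 0 and arbitrary deadlines. The inserted jobs can always be run immediately after $j$ at no extra cost. The total penalty then equals the rounded cost minus a non-negative constant, namely the rounded cost at time 0. The value of $\ell$ is unchanged, so Theorem 1.1 applies. ∎

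**Corollary B.2.** *Suppose that every job has at most one immediate predecessor, and let $\Lambda$ be the largest total processing time of a directed path. Then the minimum penalty of late jobs can be approximated within $O(\log n\cdot\log\Delta)$ in polynomial time.*

*Proof.* Lemma 2.1 and its proof hold for any precedence order. One reads the left side of (1) as the total processing time of the jobs outside $S$ with deadline at most $t$, together with their predecessors.

Partition the forest into heavy paths, so that each job and its predecessors meet at most $\omega=1+\log_2n$ of them. Treat these paths as the chains of a new instance, and give their jobs penalty 0. For each job $j$ and each path containing a job $j'\preceq j$, insert a copy of $j$ directly after the last such $j'$. The copy has processing time 0, deadline $d_j$ and penalty $w_j$.

For a set $S$ in the forest instance, let $S'$ consist of all the original jobs and all copies of jobs in $S$. The left sides of (1) for $S$ and $S'$ agree at every time. Hence the new optimum is at most $\omega\cdot\mathrm{OPT}$.

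Conversely, let $T$ be sufficient for the new instance, and let $S$ consist of the jobs that have a copy in $T$. Then $w(S)\le w(T)$. Since $S'\supseteq T$, the set $S$ is sufficient. Applying Theorem 1.1 to the new instance completes the proof. ∎
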